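\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\bp{\mathbf{p}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Newton Polytopes and the Stability of their Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

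\begin{document}

\begin{abstract}
A Newton nondegenerate form of degree at least three is stable if and only if the barycenter
of the simplex of monomials is interior to its Newton polytope. We prove this for any number of
variables and in any characteristic. The criterion for semistability is similar, and we find the
sharp range in which the Newton polytope also identifies the closed orbit. The results apply to every
hypersurface with smooth tropicalization, with no genericity assumption. For quartic surfaces in
characteristic zero, they extend a theorem of Balletti, Panizzut and Sturmfels from $15\,139$
Newton polytopes to all $356\,461$ possible ones.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a nonzero form of degree $d$ in $N \geq 2$ variables. Its Newton polytope lies in a dilated
standard simplex with barycenter $\bp = (d/N,\ldots,d/N)$. By the Hilbert--Mumford criterion \cite{MFK},
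the form is stable for the action of $\SL_N$ exactly when $\bp$ is interior to the Newton polytope in
\emph{every} system of linear coordinates. This quantifier makes the criterion hard to apply.
One would like to know when a single coordinate system is enough.

Balletti, Panizzut and Sturmfels \cite{BPS} studied this for quartic surfaces, where $d=N=4$.
Up to symmetry, they found $356\,461$ Newton polytopes with $\bp$ in the interior. Of these,
$15\,139$ come from smooth tropical surfaces, whose bounded regions they named \emph{K3 polytopes}.
Their stability theorem \cite[Theorem 2]{BPS} says that a general complex quartic with one of these
$15\,139$ Newton polytopes is stable. It is proved by computing the singularities of $115$
families of surfaces and applying Shah's classification \cite{Shah}.

We remove the restrictions on the polytope, the degree, the dimension and the field.
For a face $\Gamma$ of $P = \Newt(f)$, let $f_\Gamma$ be the sum of the terms of $f$ with exponents in $\Gamma$.
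The form $f$ is \emph{nondegenerate} if, for every face $\Gamma$ including $P$ itself, the polynomial $f_\Gamma$
and its partial derivatives have no common zero with all coordinates nonzero.
The hypersurface $V(f) \subset \PP^{N-1}$ may still be very singular along the coordinate hyperplanes.
Interiors and codimensions of polytopes are taken in the hyperplane where the coordinates sum to $d$.
Here is our main result.

\begin{theorem}\label{thm:main}
Work over an algebraically closed field of any characteristic. Let $f$ be a nondegenerate form
of degree $d \geq 3$ in $N\geq 2$ variables, with Newton polytope $P$.
\begin{enumerate}[(a)]
\item The form $f$ is semistable if and only if $\bp \in P$.
\item The form $f$ is stable if and only if $\bp$ lies in the interior of $P$.
\item Let $\bp$ lie in the relative interior of a face $\Gamma$ of $P$. If $\codim \Gamma \leq d-3$,
or if $d \geq N$, then the orbit of $f_\Gamma$ is the unique closed orbit in the orbit closure of $f$.
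\item The bounds in (c) are sharp. Whenever $3 \leq d < N$, the conclusion of (c) fails for some
nondegenerate form with $\Gamma = P$ and $\codim P = d-2$.
\end{enumerate}
\end{theorem}

Our second result is about forms $f = \sum c_a x^a$ over an algebraically closed field $K$ with a real
valuation. We call $f$ \emph{tropically smooth} if the heights $\val(c_a)$ induce a unimodular
triangulation of $P$. Let $\varphi\colon P \to \RR$ be the function that is affine on each simplex and
equals $\val(c_a)$ at each vertex $a$. The \emph{reduction} of a form is obtained by dividing by
a coefficient of least valuation and passing to the residue field.

\begin{theorem}\label{thm:trop}
Let $f$ be a tropically smooth form of degree $d \geq 3$ with $\bp\in P$. The characteristic
and the residue characteristic of $K$ are arbitrary.
\begin{enumerate}[(a)]
\item The form $f$ is semistable. It is stable if and only if $\bp$ lies in the interior of $P$.
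\item Let $Q \subset \RR^N$ be the closed cell dual to the smallest simplex containing $\bp$.
For $\tau \in (K^*)^N$, the form $f(\tau_1x_1,\ldots,\tau_Nx_N)$ has semistable reduction if and only if
$\val(\tau) \in Q$. Such a vector $\tau$ exists.
\item The minimum of $\val(H(f))/\deg H$, over all nonconstant homogeneous $\SL_N$-invariants $H$
with integer coefficients, equals $\varphi(\bp)$.
\end{enumerate}
\end{theorem}

For quartic surfaces, these theorems strengthen \cite[Theorem 2]{BPS} as follows.

\begin{corollary}\label{cor:quartic}
In characteristic zero, the general quartic surface with Newton polytope $P$ is stable if and only if
$P$ is, up to symmetry, one of the $356\,461$ polytopes above. For the $15\,139$ polytopes of smooth
tropical surfaces, the general quartic is stable in every characteristic. Over a valued field, every
quartic whose tropical surface is smooth and bounds a K3 polytope is stable.
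\end{corollary}

We now compare with earlier stability criteria, which are phrased in terms of singularities.
Those of Mordant \cite{Mor} and He \cite{He} use multiplicities and the dimension of the singular locus.
Y.~Lee \cite{YLee} showed that a hypersurface is stable if its log canonical threshold exceeds $N/d$,
and semistable in the case of equality. Okawa \cite{Oka} extended this to positive characteristic.
Since the threshold is at most one, this gives stability only for $d>N$.

The closest result is due to Park \cite{Park}. Over $\CC$, he replaced the log canonical threshold by the
minimal exponent, which removes the restriction on $d$. The minimal exponent of a nondegenerate singularity
is given by its Newton polyhedron; see J.~Lee \cite{JLee} for the non-isolated case and for the earlier work of
Varchenko, Ehlers--Lo and Saito. Together, these results offer a second route to
Theorem~\ref{thm:main} (a) and (b) over $\CC$, although we have not found that statement in print.
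That route uses $\mathcal D$-modules and Hodge theory. It is unavailable in positive characteristic,
and it does not give (c). Positive characteristic enters Theorem~\ref{thm:trop} already for $p$-adic fields.

Our proof needs no resolution of singularities, no Hodge theory and no computation.
In Section~\ref{sec:covers} we rewrite destabilizing subgroups as \emph{covers}.
In Section~\ref{sec:diagonal} we show that a cover in any basis can be traded for one in the
given basis, at no extra cost. The tool is the degree of a variety of jets, taken modulo a large prime.
Section~\ref{sec:center} treats the borderline covers, and
Sections~\ref{sec:stability} and \ref{sec:trop} complete the proofs of the two theorems.

\section{Forms and their covers}\label{sec:covers}

Fix an algebraically closed field $k$ and a nonzero form $f \in k[x_1,\ldots,x_N]$ of degree $d$.
The polytope $P$ and the notion of nondegeneracy always refer to the coordinates $x_i$.
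A \emph{singular point} of $f$ is a point of $k^N$ where $f$ and all its partial derivatives vanish.
We write $\one = (1,\ldots,1)$, and $|w|=w\cdot\one$ for the coordinate sum of a vector $w$.

Let $y = (y_1,\ldots,y_N)$ be a basis of the space of linear forms. For $w \in \QQ^N$ we set
\[ \ord_{y,w}(f) \,=\, \min\{\, w \cdot a \,:\, \text{the monomial $y^a$ occurs in $f$} \,\}. \]
The Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK} takes the following form. The form $f$ is semistable if and only if
$\ord_{y,r}(f) \leq 0$ for all bases $y$ and all $r \in \QQ^N$ with $|r|=0$. It is stable if and
only if this inequality is strict whenever $r \neq 0$.

\begin{definition}
A \emph{cover} of $f$ is a pair $(y,w)$ with $w \in \QQ^N_{\geq 0}$ and $\ord_{y,w}(f) \geq 1$.
Its \emph{cost} is $|w|$. Its \emph{center} is the linear subspace of $k^N$ defined by the $y_i$ with $w_i>0$.
\end{definition}

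For a fixed basis, these are the fractional vertex covers of the support of $f$. The least cost over all
bases is a weight version of the ranks studied in \cite{Der,KP}.
The vector $\frac1d\one$ gives a cover of cost $N/d$ in any basis.

\begin{example}
The form $(x_1+\cdots+x_N)^d$ has the whole simplex as its Newton polytope, so all covers in the basis $x$
cost at least $N/d$. Yet it is unstable, and it has a cover of cost $1/d$.
Hence nondegeneracy cannot be dropped from Theorem~\ref{thm:main}.
If $k$ has characteristic $d$, then every form $\sum c_ix_i^d$ is such a power. In positive
characteristic it is therefore not enough to take general coefficients on a prescribed support.
\end{example}

\section{The search for a diagonal cover}\label{sec:diagonal}

The aim of this section is the following statement.

\begin{theorem}\label{thm:diag}
Let $f$ be nondegenerate, let $(y,w)$ be a cover of $f$, and let $b=(b_1,\ldots,b_N)$ be a singular point of $f$
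in its center. Then there is a vector $u \in \RR^N_{\geq 0}$ such that
\[ u \cdot a \geq 1 \ \text{ for all } a \in P, \qquad |u| \leq |w|, \qquad
u_i = 0 \ \text{ whenever } b_i \neq 0. \]
\end{theorem}

Over $\CC$, this corresponds to the upper bound for the minimal exponent at a singular point
in \cite[Proposition 2.1]{CDM}, combined with the Newton polyhedron formula. The use of jets to measure
singularities goes back to Musta\c{t}\u{a} \cite{Mus}. Sorting jets by their orders
of vanishing is standard for nondegenerate polynomials; see for instance \cite{DH}.

\subsection{Degrees}
Let $E$ be an affine space whose coordinates have positive integer weights $\delta_1,\delta_2,\ldots$.
Let $V \subseteq E$ be an irreducible homogeneous subvariety of codimension $c$. Its Hilbert series has the form
$(1-q)^c R(q)/\prod_i (1-q^{\delta_i})$ with $R \in \ZZ[q]$. The integer $\deg V = R(1)$ is the coefficient of the multidegree
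of $V$. We need two of its basic properties \cite[Section 8.5]{MiS}.
\begin{enumerate}
\item[(D1)] If $V$ is cut out by $c$ independent homogeneous linear forms, then $\deg V$ is the product of their weights.
\item[(D2)] Let $W$ be irreducible and homogeneous, and let $F$ be homogeneous of weight $m>0$ and not
identically zero on $W$. Then $m \deg W = \sum_l \mu_l \deg V_l$. Here the $V_l$ are the irreducible
components of the scheme $W \cap \{F=0\}$, and the integers $\mu_l$ are their multiplicities.
\end{enumerate}

\subsection{A linear space of jets}
Fix the data of Theorem~\ref{thm:diag} and a prime number $m$. Let $E$ be the space of jets
$\gamma = (\gamma_1,\ldots,\gamma_N)$, where
\[ \gamma_i(t) \,=\, b_i + x_{i1}t + x_{i2}t^2 + \cdots + x_{im}t^m . \]
We give the coordinate $x_{ij}$ the weight $j$, and we put $x_{i0} = b_i$.
The coefficient $F_j$ of $t^j$ in $f(\gamma(t))$ is homogeneous of weight $j$, and $F_0=f(b)=0$. Set
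\[ X \,=\, \{F_0 = F_1 = \cdots = F_m = 0\} \,\subseteq\, E. \]

\begin{lemma}\label{lem:linear}
The set $X$ contains a homogeneous linear subspace $L$ of $E$, of codimension $c \leq m|w|$, whose degree is not divisible by $m$.
\end{lemma}

\begin{proof}
Put $e_i = \min(m, \lfloor m w_i \rfloor + 1)$. Let $L$ consist of the jets for which
$t^{e_i}$ divides $y_i(\gamma(t)) - y_i(b)$ for all $i$. Its codimension is
$\sum (e_i-1) \leq m|w|$. By (D1), its degree is $\prod (e_i-1)!$, which is prime to $m$.

Expand $f$ in the variables $y_i - y_i(b)$, and let $a$ be an exponent that occurs. Since $b$ lies in the center,
only variables with $w_i=0$ have been shifted, and so $w \cdot a \geq 1$. Since $b$ is singular, $|a| \geq 2$.
If $e_i = m$ for some $i$ with $a_i>0$, then $|a|\geq 2$ gives $e \cdot a > m$. Otherwise
$e \cdot a > m\, w \cdot a \geq m$. Thus $t^{m+1}$ divides $f(\gamma(t))$ for all $\gamma \in L$.
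\end{proof}

\subsection{Moving the linear space}
For an irreducible subvariety $V \subseteq E$, let $\nu_i(V)$ be the least $j \in \{0,\ldots,m\}$ such that
$x_{ij}$ is not identically zero on $V$. If there is no such $j$, set $\nu_i(V) = m+1$.
With $\nu=\nu(V)$, the variety $V$ lies in the subspace
\[ E_\nu \,=\, \{\, x_{ij} = 0 \text{ for all } 1 \leq j < \nu_i \,\}, \]
whose codimension is at least $|\nu|-N$. The \emph{leading coefficient map} $\xi_\nu\colon E_\nu \to k^N$
has $i$-th coordinate $x_{i,\nu_i}$ if $\nu_i \leq m$, and $1$ otherwise. It sends a general point of $V$ into $(k^*)^N$.

\begin{lemma}\label{lem:move}
The set $X$ contains an irreducible subvariety $V$, of codimension $c$ in $E$, such that
$\nu(V) \cdot a \geq m$ for all $a \in P$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of irreducible homogeneous subvarieties of $X$ that have codimension $c$ in $E$ and
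degree prime to $m$. It contains $L$. Choose $V \in \mathcal V$ with $|\nu(V)|$ maximal and, subject to this,
with $\dim \xi_{\nu(V)}(V)$ minimal. Write $\nu = \nu(V)$ and $\xi=\xi_\nu$. Let $\omega$ be the minimum of $\nu \cdot a$ on $P$,
and let $\Gamma$ be the face where it is attained. We assume $\omega < m$ and derive a contradiction.

On $E_\nu$ we have $F_\omega = f_\Gamma \circ \xi$. So $f_\Gamma$ vanishes on $\xi(V)$, and this set meets $(k^*)^N$.
By nondegeneracy, there is an index $i$ such that
\[ D \,=\, \frac{\partial f_\Gamma}{\partial x_i} \circ \xi \]
is not identically zero on $V$. The variable $x_i$ occurs in $f_\Gamma$, so $\nu_i \leq \omega$. Hence the integer
$s = \nu_i + m - \omega$ satisfies $\nu_i < s \leq m$. For $\gamma \in E_\nu$ and $\lambda\in k$, let
$\gamma^\lambda \in E_\nu$ be obtained by adding $\lambda t^s$ to $\gamma_i$. Then $\xi(\gamma^\lambda) = \xi(\gamma)$, and
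\begin{equation}\label{eq:shift}
f(\gamma^\lambda) \,\equiv\, f(\gamma) + \lambda D(\gamma)\, t^m \pmod{t^{m+1}}.
\end{equation}
Indeed, when a monomial $x^a$ of $f$ is evaluated at $\gamma^\lambda$, the coefficient of $\lambda^l$ has order at least
$\nu \cdot a + l(m-\omega)$ in $t$. For $l \geq 1$, this exceeds $m$ unless $l=1$ and $a \in \Gamma$.

Let $W\subseteq E_\nu$ be the closure of $\{\gamma^\lambda : \gamma \in V,\ \lambda \in k\}$. It is irreducible and homogeneous,
and $\xi(W)$ lies in the closure of $\xi(V)$. By \eqref{eq:shift}, the polynomials $F_0,\ldots,F_{m-1}$ vanish on $W$.
The map $(\gamma,\lambda) \mapsto \gamma^\lambda$ is an isomorphism
\[ (V \cap \{D \neq 0\}) \times \mathbb A^1 \,\longrightarrow\, W \cap \{D \neq 0\}, \]
because \eqref{eq:shift} recovers $\lambda$ as the regular function $F_m/D$. Therefore $W$ has codimension $c-1$,
and $V$ is a component of multiplicity one in $W \cap \{F_m = 0\}$. All other components $V_l$ lie in
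$X \cap \{D=0\}$, and they are homogeneous of codimension $c$. Property (D2) gives
\[ m \deg W \,=\, \deg V + \sum\nolimits_l \mu_l \deg V_l . \]
Since $m$ does not divide $\deg V$, some $V_l$ belongs to $\mathcal V$. It lies in $E_\nu$, so
$\nu(V_l) \geq \nu$ in each coordinate, and maximality forces $\nu(V_l) = \nu$. But $\xi(V_l)$ lies in the
intersection of the irreducible variety $\overline{\xi(V)}$ with $\{\partial f_\Gamma/\partial x_i = 0\}$,
which is a proper closed subset of it. This contradicts the minimality of $\dim \xi(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
For each prime $m$, take $V$ from Lemma~\ref{lem:move} and set $u^{(m)} = \nu(V)/m$.
Then $u^{(m)} \cdot a \geq 1$ on $P$, and $u^{(m)}_i = 0$ whenever $b_i \neq 0$. From $V \subseteq E_{\nu(V)}$ we get
$|\nu(V)| - N \leq c \leq m|w|$, and so $|u^{(m)}| \leq |w| + N/m$.
Let $u$ be a limit point of these vectors as $m \to \infty$.
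\end{proof}

\begin{corollary}\label{cor:cost}
If $f$ is nondegenerate, $d \geq 2$ and $\bp \in P$, then every cover of $f$ costs at least $N/d$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:diag} with $b=0$. It gives $1 \leq u \cdot \bp = \frac dN |u| \leq \frac dN |w|$.
\end{proof}

\section{Singular points on the center}\label{sec:center}

We next study covers of cost exactly $N/d$. As in other stability criteria \cite{Mor,Park},
singular points of $f$ are the key. Our task is to find a suitable one on the center.

In this section, $f$ is nondegenerate and $\bp$ lies in the relative interior of $P$. The space
\[ \Lambda \,=\, \{\, s \in \QQ^N : s \cdot a = 0 \text{ for all } a \in P \,\} \]
has dimension $\codim P$. Its elements satisfy $|s|=0$ because $\bp \in P$. The integer points of $\Lambda$ are the
one-parameter subgroups of a diagonal torus $S \subset \SL_N$ that fixes $f$. A basis $y$ of linear forms is
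\emph{adapted} if $S$ acts on $y_i$ and on $x_i$ by the same character, for all $i$.
In an adapted basis, a monomial $y^a$ is $S$-invariant exactly when $a$ is orthogonal to $\Lambda$.
In particular, this holds for all monomials of $f$.

\begin{proposition}\label{prop:rigid}
Assume that $\codim P \leq d-3$. Let $y$ be an adapted basis, and let $r \in \QQ^N$ satisfy $|r|=0$ and
$\ord_{y,r}(f) \geq 0$. Then $r \in \Lambda$.
\end{proposition}

\begin{proof}
Suppose that $r \notin \Lambda$. We reach a contradiction in four steps.

\smallskip\noindent\emph{Step 1: Normalizing.}
The hypotheses are preserved if we add an element of $\Lambda$ to $r$, or multiply $r$ by a positive rational number.
For $s\in\Lambda$, the number $\min_i (r_i+s_i)$ is negative, since $r+s$ is nonzero and has sum zero.
By linear programming, this function of $s$ attains a maximum on $\Lambda$. We may assume that the maximum is attained at $s=0$
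and equals $-1/d$. Then $w = r + \frac1d \one$ defines a cover $(y,w)$ of cost $N/d$.

Let $I = \{i : w_i = 0\}$. The center is the space $Z = k^I$ with coordinates $y_i$ for $i \in I$. By maximality,
no $s \in \Lambda$ has $s_i>0$ for all $i \in I$. By Gordan's theorem of the alternative, some nonzero
$\rho \in \ZZ^I_{\geq 0}$ is orthogonal to $\Lambda$. Let $Z^\circ \subset Z$ be the open set where at least one
nonconstant homogeneous $S$-invariant is nonzero. The invariant $y^\rho$ shows that $(k^*)^I \subseteq Z^\circ$.

\smallskip\noindent\emph{Step 2: A marriage condition.}
The form $f$ vanishes on $Z$. Let $g_j$ be the restriction of $\partial f/\partial y_j$ to $Z$, and let
$J = \{j : g_j \neq 0\}$. For $j \in J$, the form $f$ contains $y_j$ times a monomial in the variables indexed by $I$,
so $w_j \geq 1$. Let $I_j \subseteq I$ index the variables occurring in $g_j$. We claim that
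\begin{equation}\label{eq:hall}
\# \bigcup_{j \in J'} I_j \ \geq\ (d-1)\cdot \# J' \qquad \text{for all } J' \subseteq J.
\end{equation}
To see this, take a small rational $\varepsilon>0$. Obtain $w'$ from $w$ by adding $\varepsilon$ to the entries indexed by the union,
and subtracting $(d-1)\varepsilon$ from those indexed by $J'$. Consider a monomial $y^a$ of $f$.
If $w \cdot a > 1$, then $w' \cdot a \geq 1$ because $\varepsilon$ is small.
If $y^a$ involves no $y_j$ with $j\in J'$, then $w'\cdot a\geq w\cdot a$.
If $w \cdot a = 1$ and $y^a$ involves $y_j$ with $j \in J'$, then $y^a$ is $y_j$ times a monomial of $g_j$,
and so $w' \cdot a = 1$. Thus $(y,w')$ is a cover. Corollary~\ref{cor:cost} gives $|w'| \geq |w|$, which is \eqref{eq:hall}.

By Hall's marriage theorem, there are pairwise disjoint subsets $B_j \subseteq I_j$ of size $d-1$, for $j\in J$.
Since $d-1 > \dim \Lambda + 1$, there is a nonzero integer vector $\kappa_j$, supported on $B_j$, that is orthogonal
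to $\Lambda$ and to $\one$. The $\kappa_j$ have disjoint supports, so they are linearly independent.

\smallskip\noindent\emph{Step 3: The $g_j$ have a common zero in $Z^\circ$.}
We deform them to binomials. Let $G = S \times k^*$ act on $Z$, with $k^*$ acting by scalars.
Each $g_j$ is an eigenvector for $G$. Let $y^{\alpha_j}$ be a high power of the product of all monomials of $g_j$.
The support of $\alpha_j$ is $I_j$, so $\alpha_j + \kappa_j \geq 0$. The binomial
\[ h_j \,=\, y^{\alpha_j+\kappa_j} - y^{\alpha_j} \]
has the same $G$-character as a suitable positive power $g_j^{n_j}$. Hence the closed subset
\[ Y \,=\, \bigl\{\, ([\lambda:\mu],z) \in \PP^1 \times Z^\circ \,:\,
\lambda\, g_j(z)^{n_j} + \mu\, h_j(z) = 0 \text{ for all } j \in J \,\bigr\} \]
is $G$-invariant. The map $\PP^1 \times Z^\circ \to \PP^1 \times \Proj k[Z]^S$ is a good quotient by $G$,
so it sends $Y$ to a closed set. As $\Proj k[Z]^S$ is projective, the image of $Y$ in $\PP^1$ is closed.

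The fiber of $Y$ over $[0:1]$ meets $(k^*)^I$ in the subgroup $\{y^{\kappa_j} = 1 : j \in J\}$,
which has dimension $\#I - \#J$. By Krull's height theorem, a component of $Y$ through a point of this subgroup
has dimension at least $\#I + 1 - \#J$. Such a component is not contained in the fiber, so it dominates $\PP^1$.
Hence $Y \to \PP^1$ is surjective. A point over $[1:0]$ gives a point $b \in Z^\circ$ where all $g_j$ vanish.
This is a singular point of $f$.

\smallskip\noindent\emph{Step 4: The contradiction.}
Let $u$ be the vector given by Theorem~\ref{thm:diag} for $b$. We have $u \cdot a \geq 1$ on $P$ and
$u \cdot \bp = \frac dN|u| \leq 1$. Since $\bp$ is in the relative interior, $u \cdot a = 1$ on all of $P$.
So $s = \frac1d \one - u$ lies in $\Lambda \otimes \RR$, and $s_i = 1/d$ whenever $x_i(b) \neq 0$.

Since $b \in Z^\circ$, some nonconstant homogeneous $S$-invariant polynomial in the $y_i$ is nonzero at $b$.
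Expanding it in the basis $x$, we find an $S$-invariant monomial $x^a \neq 1$ that is nonzero at $b$.
Invariance gives $s \cdot a = 0$, while the nonvanishing gives $s \cdot a = |a|/d > 0$.
\end{proof}

\section{Stability and closed orbits}\label{sec:stability}

We use Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kem} in the following form.
If the orbit of $f$ is not closed, then the stabilizer of $f$ lies in a parabolic subgroup, each of whose
maximal tori contains a one-parameter subgroup $\lambda$ such that $\lim_{t \to 0} \lambda(t) f$ exists and lies outside
the orbit. In particular, $\lambda$ can be chosen to commute with any given torus that fixes $f$.
This is a known way of proving that orbits are closed; see \cite{BI}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (a), (b) and (c)]
In (a) and (b), the condition on $P$ is necessary by the Hilbert--Mumford criterion in the basis $x$.

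(a) Let $\bp \in P$, and suppose that $|r|=0$ and $\ord_{y,r}(f)>0$. Scale $r$ so that all $r_i \geq -1/d$,
and then put $\varepsilon = \ord_{y,r}(f)$. The vector $(r+\frac1d\one)/(1+\varepsilon)$ gives a cover of cost less than $N/d$.
This contradicts Corollary~\ref{cor:cost}.

(b) If $\bp$ is interior to $P$, then $\Lambda = 0$ and every basis is adapted. Since $d \geq 3$,
Proposition~\ref{prop:rigid} applies. It says that $|r|=0$ and $\ord_{y,r}(f) \geq 0$ imply $r=0$. So $f$ is stable.

(c) Choose $r\in\QQ^N$ such that $\Gamma$ is the face of $P$ where $r \cdot a$ is minimal. After adding a multiple of
$\one$ and scaling, $r$ is integral and $|r|=0$. The minimum is then $r \cdot \bp = 0$, so $f_\Gamma$ lies in the
orbit closure of $f$. That closure contains exactly one closed orbit, and $f_\Gamma$ is nondegenerate.
We may thus assume $\Gamma = P$, and we must show that the orbit of $f$ is closed.

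A one-parameter subgroup that commutes with $S$ is diagonal in an adapted basis. If its weight vector lies
in $\Lambda$, then it fixes $f$. By Kempf's theorem, the orbit is therefore closed whenever the conclusion of
Proposition~\ref{prop:rigid} holds. This settles the case $\codim P \leq d-3$.

The same conclusion holds if $S$ acts on $x_1,\ldots,x_N$ by pairwise distinct characters. Indeed, an adapted basis
is then $x$ up to scalars, and a linear function that is nonnegative on $P$ and zero at $\bp$ vanishes on $P$.
This applies, for instance, to the monomial $x_1 \cdots x_N$.

There remains the case that $d \geq N$, that $\codim P \geq d-2$, and that two variables, say $x_1$ and $x_2$, have
the same character. The vector $v=(1,-1,0,\ldots,0)$ is then orthogonal to $\Lambda$ and has sum zero, so it is parallel to $P$.
Hence $1 \leq \dim P \leq N+1-d$. This forces $d=N$ and $\bp=\one$, and $P$ is the segment from $\one-v$ to $\one+v$.
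So $f = q(x_1,x_2)\, x_3 \cdots x_N$, where the quadric $q$ contains both $x_1^2$ and $x_2^2$. By nondegeneracy, $q$ has
distinct roots. Thus $f$ is a product of $N$ independent linear forms, and its orbit is closed because that of
$x_1 \cdots x_N$ is.
\end{proof}

One might expect (c) to hold without any bound on the codimension. The next example shows that it does not, and proves
Theorem~\ref{thm:main} (d).

\begin{example}\label{ex:sharp}
Let $3 \leq d < N$ and $n = N-d+1 \geq 2$. Name the variables $x_1,\ldots,x_{d-1},z_1,\ldots,z_n$, and consider
\[ f \,=\, M \ell + h(z), \qquad M = x_1 \cdots x_{d-1}, \qquad \ell = z_1 + \cdots + z_n . \]
Here $h$ is a general form of degree $d$. For each nonempty $C \subseteq \{1,\ldots,n\}$, the restrictions of $h$ to $k^C$
and to $k^C \cap \{\ell=0\}$ then have no nonzero singular point.

The polytope $P$ is the convex hull of two parallel homothetic $(n-1)$-simplices. It has dimension $n$ and
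codimension $d-2$. The point $\bp$ is the convex combination of the barycenters of $\Newt(M\ell)$ and $\Newt(h)$
with coefficients $d/N$ and $1-d/N$. So it lies in the relative interior of $P$.

The face polynomials are $M\ell_C$, $h_C$ and $M\ell_C + h_C$, where the subscript denotes restriction to $k^C$.
The first two have no singular point in the torus. At a singular point of the third in the torus, we would have
$\ell_C = h_C = 0$ and $\mathrm{d}h_C = -M \,\mathrm{d}\ell_C$. The choice of $h$ excludes this. Hence $f$ is nondegenerate.

In the coordinates $x_1,\ldots,x_{d-1},\ell,z_2,\ldots,z_n$, multiply $\ell$ by $t$ and $x_1$ by $t^{-1}$.
As $t \to 0$, the form $f$ tends to $f_0 = M\ell + h|_{\ell=0}$. The limit is singular along the $d$ coordinate axes of
$x_1,\ldots,x_{d-1},\ell$. On the other hand, a singular point of $f$ satisfies either $M=0$ and $h=\mathrm{d}h=0$, or
$\ell=h=0$ and $\mathrm{d}h=-M\,\mathrm{d}\ell$. In both cases $z=0$. So the singular points of $f$ span a space of dimension at most
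$d-1$. Therefore $f_0$ is not in the orbit of $f$, and this orbit is not closed.
\end{example}

We do not have a general description of the closed orbit when $d<N$ and $\codim\Gamma\geq d-2$.

\section{Back to K3 polytopes}\label{sec:trop}

Let $f = \sum c_ax^a$ be a tropically smooth form over $K$. A lattice simplex is \emph{unimodular} if its edge
vectors at one vertex extend to a basis of $\ZZ^N$. For $u \in \RR^N$, the exponents $a$ that minimize
$\val(c_a) + u \cdot a$ are exactly the vertices of a simplex $\sigma(u)$ of the triangulation, since a unimodular simplex has no
other lattice points. The cell in Theorem~\ref{thm:trop} is
\[ Q \,=\, \{\, u \in \RR^N : \bp \in \sigma(u) \,\}. \]
If $d=N=4$ and $\bp$ is interior to $P$, then $Q/\RR\one$ is the K3 polytope of $f$. So the K3 polytope records
which diagonal rescalings of the quartic have semistable reduction.

The following lemma is well known; compare \cite[Proposition 4.5.1]{MaS}.

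\begin{lemma}\label{lem:smooth}
Over any field, a form whose support is the vertex set of a unimodular simplex is nondegenerate.
Every tropically smooth form is nondegenerate.
\end{lemma}

\begin{proof}
A singular point $\xi$ of $f_\Gamma$ in the torus gives the linear relation $\sum_{a \in \Gamma} c_a \xi^a \cdot (1,a) = 0$.
For the vertices $a$ of a unimodular simplex, the vectors $(1,a)$ are linearly independent over every field.
This proves the first claim. For the second, divide the relation by a coefficient $c_a\xi^a$ of least valuation,
and pass to the residue field. The surviving terms are indexed by the vertices of a simplex in the induced triangulation
of $\Gamma$. This gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
Part (a) follows from Lemma~\ref{lem:smooth} and Theorem~\ref{thm:main}.

For (b), let $u = \val(\tau)$. The support of the reduction of $f(\tau_1x_1,\ldots,\tau_Nx_N)$ is the vertex set of $\sigma(u)$.
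By Lemma~\ref{lem:smooth} and Theorem~\ref{thm:main} (a), applied over the residue field, the reduction is semistable
exactly when $\bp \in \sigma(u)$. To find such a $\tau$, pick a maximal simplex $\sigma$ containing $\bp$.
By unimodularity, there is $\tau \in (K^*)^N$ for which the elements $c_a\tau^a$ agree at all vertices $a$ of $\sigma$.
Then $\sigma(\val \tau) = \sigma$.

For (c), take this $\tau$, and let $c$ be the common value of the $c_a\tau^a$. Then $\val(c) = \varphi(\bp) + u \cdot \bp$.
The form $f' = c^{-1} f(\tau_1x_1,\ldots,\tau_Nx_N)$ has coefficients in the valuation ring, and its reduction is semistable.
An invariant $H$ of degree $e$ satisfies $H(f') = c^{-e} (\tau_1 \cdots \tau_N)^{ed/N} H(f)$. Hence
\[ \val H(f) - e\,\varphi(\bp) \,=\, \val H(f') \,\geq\, 0 , \]
with equality exactly when $H$ is nonzero at the reduction of $f'$. By Seshadri \cite{Ses}, every semistable form over an
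algebraically closed field is detected by a nonconstant homogeneous invariant with integer coefficients. So equality occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quartic}]
By \cite[Theorem 1 (a)]{BPS}, the $356\,461$ polytopes represent all Newton polytopes of quartics with $\bp$ in the interior.
In characteristic zero, a general form with given support is nondegenerate, by Bertini's theorem on the torus.
So the first statement follows from Theorem~\ref{thm:main} (b).

Now let $k$ have any characteristic, and let $P$ be one of the $15\,139$ polytopes. It has a regular unimodular
triangulation, induced by integer heights $\eta_a$. Take independent indeterminates $c_a$, one for each lattice point of $P$, and
give the algebraic closure of the field they generate over $k$ a valuation with $\val(c_a) = \eta_a$. By Lemma~\ref{lem:smooth},
the generic form $\sum c_ax^a$ is nondegenerate, and so it is stable. Since stability is an open condition,
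the general quartic over $k$ with Newton polytope $P$ is stable.

The last statement is Theorem~\ref{thm:trop} (a) for $d=N=4$.
\end{proof}

\end{document}
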